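\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}
\newtheorem{examp}{Example}
\newtheorem{rk}{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\F{{\mathcal F}}
\newcommand\p{\partial}
\newcommand\vp{\varphi}
\newcommand\we{\wedge}

\begin{document}
\title{Distributions on which no sub-Riemannian\\ geodesic flow is explicitly integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a generic distribution no sub-Riemannian metric has a non-trivial
first integral that is polynomial, algebraic or elementary in momenta, even locally.
The statement fails exactly in corank one and for rank 2 in dimension 4.
\end{abstract}

\section*{Introduction}

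Let $M$ be a manifold of dimension $n$ and $\Pi\subset TM$ a distribution of rank $r\ge2$.
It is {\em completely non-holonomic} if the iterated commutators of its sections span every
tangent space. A metric $g$ on such a distribution defines the Hamiltonian
$H=\frac12\sum\langle p,Y_i\rangle^2$ on $T^*M$, where $Y_1,\dots,Y_r$ is an orthonormal
frame of $\Pi$. The flow of $H$ is the {\em sub-Riemannian geodesic flow}.

By an {\em integral} we mean a function $F$ on an open subset of $T^*M$ with $\{H,F\}=0$. We
call it {\em trivial} if $dF\we dH\equiv0$. Liouville integrability requires $n$ commuting
integrals that are independent almost everywhere, so in particular a non-trivial one. All
objects are of class $C^\infty$. The word {\em generic} refers to a residual set in the
Whitney $C^\infty$-topology. A generic distribution of rank $r\ge2$ is completely
non-holonomic \cite{VG}.

In Riemannian geometry only the topology of $M$ can prevent {\em all} metrics from being
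integrable, because every small ball carries a flat metric. For analytic integrals the
topological obstructions are strong \cite{T}, and the entropy of the flow has recently been
shown to vanish \cite{CJ,LLZ}. Bolsinov and Taimanov \cite{BT} circumvented these obstructions
with integrals such as
 \begin{equation}\label{flat}
\sin\bigl(c\ln|p_1|\bigr)\,e^{-(p_1p_2)^{-2}},
 \end{equation}
and Kruglikov \cite{Kr} did the same on contact distributions.

In sub-Riemannian geometry there is a second possible source of obstructions, and one can
ask: {\em which distributions carry an integrable metric?} Non-integrability has been proved
for left-invariant metrics on certain Carnot groups \cite{MSS,LS}, and for others in low degrees
\cite{KVL}. Kruglikov and Matveev \cite{KM} proved that a generic Riemannian metric has no
non-trivial integral polynomial in momenta. Jean, Maslovskaya and Zelenko \cite{JMZ} proved
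the same for quadratic integrals of a generic metric on a given distribution. These results
leave open whether a special choice of the metric can restore integrability.

We show that for almost all distributions it cannot. We allow every integral that is given on
each cotangent space by a closed formula, and call such integrals {\em explicit} (see
\S\ref{S1.2}). They include the functions that are polynomial, rational, algebraic or
elementary in momenta, with arbitrary dependence on the point of $M$. In particular they
include (\ref{flat}).

\begin{theorem}\label{th1}
Let $2\le r<n$.

{\rm(a)} If $r(n-r)>n$, then a generic distribution $\Pi$ of rank $r$ on $M^n$ has the
following property. For every open set $U\subset M$ and every metric on $\Pi|_U$, all explicit
integrals of the geodesic flow are trivial.

{\rm(b)} In the remaining cases, which are $r=n-1$ and $(r,n)=(2,4)$, a generic distribution
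carries near each point of an open dense set a metric whose geodesic flow is Liouville
integrable with integrals polynomial in momenta.
\end{theorem}

Part (a) is the main result, and the elementary part (b) shows that it is sharp. The
obstruction in (a) is local, so it is present on tori and spheres as well. It is also present
when the nilpotent approximation is integrable, as for the Cartan distributions
with growth vector $(2,3,5)$.

For polynomial integrals we can say more. Write the distribution in local coordinates as
 \begin{equation}\label{graph}
\Pi=\langle X_1,\dots,X_r\rangle,\qquad X_i=\p_{x_i}+\sum_{a>r}\vp_{ia}(x)\,\p_{x_a}.
 \end{equation}

\begin{theorem}\label{th2}
Let $r(n-r)>n$ and $d\ge1$. Put $N=r(n-r)+\binom{r+1}2+\binom{n+d-1}d$ and $k=nN$. There is a
non-zero polynomial $Q_d$ with integer coefficients on the space of $k$-jets of $\vp$ with the
following property. If a completely non-holonomic distribution {\rm(\ref{graph})} carries a
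metric with an integral $F$ that is a homogeneous polynomial of degree $d$ in momenta, and
$dF\we dH\ne0$ at some covector over $x$, then $Q_d(j^k\vp(x))=0$.
\end{theorem}

So a Killing tensor of any metric imposes a differential equation on the distribution alone.
This gives concrete real-analytic distributions on which no metric has a non-trivial integral
analytic in momenta (Example~\ref{exLW}).

The next theorem has no restriction on the distribution. It covers the contact and Engel
structures, where integrable metrics do exist, and the Riemannian case $\Pi=TM$.

\begin{theorem}\label{th3}
On every completely non-holonomic distribution of rank $r\ge2$, all explicit integrals of a
generic metric are trivial.
\end{theorem}

This confirms the expectation stated in \cite{KVL} that generic sub-Riemannian structures are
not integrable with integrals analytic in momenta. For smooth metrics it also extends the
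genericity results of \cite{KM,JMZ} quoted above.

All three theorems come from reading $\{H,F\}=0$ as a system of equations for $\Pi$, $g$ and
$F$ together. We show that in a suitable direction the kernel of its symbol comes entirely
from changes of coordinates, whatever the formula for $F$. Hence the solutions depend on at
most $n$ functions of $n$ variables, while a distribution depends on $r(n-r)$ such functions.

The comparison of $r(n-r)$ with $n$ is the classical count for the functional moduli of
distributions \cite{VG,Mo}. For polynomial integrals on surfaces, treating the metric as one
of the unknowns goes back at least to Ten \cite{Te}, and jets were counted by Bryant (see the
account in \cite{KM}).

\begin{rk}
In a local statement the class of integrals has to be restricted, since near every covector
with $H>0$ the flow can be rectified. We do not exclude $C^\infty$-integrals that are not
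explicit. For these we prove only that they are functions of $H$ to infinite order along the
zero section (Corollary~\ref{cor1}). Whether a generic distribution on a closed manifold
carries a metric that is integrable by such integrals is not decided here.
\end{rk}

In \S\ref{S6} we show that abelian symmetries do not change the answer as long as they leave
at least two degrees of freedom.

\section{Integrals explicit in momenta}\label{S1}

\subsection{\sl Coordinates.}

Fix a countable atlas of $M$ that is closed under renumbering of the coordinates. Near any
point, any distribution has the form (\ref{graph}) in one of its charts. The Hamiltonian of a
metric on it is
 \begin{equation}\label{Ham}
H=\frac12\sum_{i,j\le r}g^{ij}h_ih_j,\qquad h_i=p_i+\sum_{a>r}\vp_{ia}p_a,
 \end{equation}
with $(g^{ij})$ symmetric and positive definite. The Poisson bracket is
 $$
\{H,F\}=\sum_{i=1}^n\bigl(H_{p_i}\,\p_{x_i}F-F_{p_i}\,\p_{x_i}H\bigr).
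 $$
We regard the fibre derivatives $H_p$ and $F_p$ as vectors in $T_xM$. The map $p\mapsto H_p$
is linear, its image is $\Pi_x$, and $\|H_p\|_g^2=2H$.

\subsection{\sl Explicit functions.}\label{S1.2}

A {\em formula} is a real-analytic function $\Phi(a,p)$ on an open subset of
$\R^l\times\R^n$. Here $a$ is a parameter, and $l\ge0$ is arbitrary. We fix once and for all
a countable set $\F$ of formulas. The residual sets in our theorems depend on $\F$.

\begin{dfn}
A smooth function $F$ on an open set $W\subset T^*M$ is {\em explicit} if for every $x$, every
non-empty open subset of $W\cap T_x^*M$ contains a non-empty open subset on which
$F=\Phi(a,\cdot)$, for some $\Phi\in\F$, some value of $a$ and some linear coordinates on
$T^*_xM$.
\end{dfn}

Nothing is assumed about the dependence of $\Phi$ and $a$ on $x$.

\begin{examp}
An elementary function is built from $p_1,\dots,p_n$ and real constants by finitely many
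arithmetic operations, exponentials, logarithms, trigonometric functions and passages to a
simple root of a polynomial. Regard the constants as parameters, and restrict the roots to
analytic branches over rational balls. This gives countably many formulas, and we assume that
$\F$ contains them. Any countable supply of analytic special functions can be added.
\end{examp}

A formula may have redundant parameters, and we need to remove them. Let $P\subset\R^n$ be a
ball. A {\em normalized family} on $P$ is a pair $(\Psi,K)$, where $\Psi(b,p)$ is analytic on
$B\times P$ for an open set $B\subset\R^s$, the set $K\subset B$ is compact, and
 \begin{equation}\label{norm}
\Psi(b,p^j)=b_j,\qquad j=1,\dots,s,
 \end{equation}
for some points $p^1,\dots,p^s\in P$.

\begin{lem}\label{lem1}
Let $\Phi$ be analytic on $A\times P$, with $A\subset\R^l$ open. There are countably many
normalized families on $P$ such that each function $\Phi(a,\cdot)$ equals $\Psi(b,\cdot)$ for
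one of these families $(\Psi,K)$ and some $b\in K$.
\end{lem}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. We may assume $A$ connected. Consider
the maps $a\mapsto(\Phi(a,p^1),\dots,\Phi(a,p^t))$ for all finite sets of points of $P$. Let
$s$ be the largest rank that any of them has at any point, and fix $p^1,\dots,p^s$ for which
it is attained. The sum of the squares of the $s\times s$ minors of the corresponding Jacobi
matrix is an analytic function $\Delta\not\equiv0$ (with $\Delta=1$ if $s=0$).

Near a point where $\Delta\ne0$, the functions $b_j=\Phi(a,p^j)$ are part of a system of
analytic coordinates on a box. By the maximality of $s$, the differential of $\Phi(\cdot,p)$
is a combination of the $db_j$ for every $p$. Hence $\Phi=\Psi(b,p)$ on the box, and
(\ref{norm}) holds. The set $\{\Delta\ne0\}$ is covered by countably many compact subsets of
such boxes.

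Every zero of $\Delta$ lies on one of the analytic hypersurfaces
$\{\p^\alpha\Delta=0,\ d\,\p^\alpha\Delta\ne0\}$. These are covered by countably many charts
of dimension $l-1$, to which the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem2}
There is a countable set of normalized families, depending only on $\F$, with the following
property. Let $F$ be explicit on an open set $U\times P_0$, in the canonical coordinates of a
chart. Then for one of these families, defined on a ball $P\subset P_0$, and for some
non-empty open set $U'\subset U$,
 $$
F(x,p)=\Psi(b(x),p)\quad\text{on }U'\times P,
 $$
where $b(x)$ is smooth.
\end{lem}

\begin{proof}
Replace each $\Phi(a,p)$ by $\Phi(a,Cp)$, where the invertible matrix $C$ is an additional
parameter. This takes care of the choice of linear coordinates. Restrict the new formulas to
all products of rational balls contained in their domains, and apply Lemma~\ref{lem1}.

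For a resulting family $(\Psi,K)$ with $P\subset P_0$, consider the set of $x\in U$ such that
$F(x,\cdot)|_P=\Psi(b,\cdot)$ for some $b\in K$. It is closed in $U$, because $K$ is compact.
These countably many sets cover $U$, so by the Baire theorem one of them contains an open set
$U'\ne\emptyset$. On $U'$ we have $b_j(x)=F(x,p^j)$ by (\ref{norm}), and this is smooth.
\end{proof}

\subsection{\sl Non-trivial integrals.}

The next lemma is the only place where complete non-holonomicity is used.

\begin{lem}\label{lem3}
Let $F$ be an integral with $dF\we dH\ne0$ everywhere on an open set $W$. Then $F_p$ and $H_p$
are linearly independent on an open dense subset of $W$.
\end{lem}

\begin{proof}
Since $dH\ne0$ on $W$, we have $H>0$ and $H_p\ne0$ there. Suppose that $F_p$ is proportional
to $H_p$ on an open set. Near a point of this set $F=f(x,H)$ for a smooth function $f(x,e)$.
The equation $\{H,F\}=0$ says that the derivative of $f(\cdot,e)$ along $H_p$ vanishes when
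$H=e$.

For fixed $x$ and $e$ the vectors $H_p$ fill an open piece of the sphere of radius $\sqrt{2e}$
in $\Pi_x$. As $r\ge2$, they span $\Pi_x$. So $f(\cdot,e)$ is annihilated by the sections of
$\Pi$, and hence by their commutators. It is therefore locally constant, which contradicts
$dF\we dH\ne0$.
\end{proof}

\section{Equations for a structure with an integral}\label{S2}

\subsection{\sl The unknowns.}

Fix a chart and a normalized family $(\Psi,K)$ on a ball $P$. We treat two settings at once.
In each of them $q$ denotes the unknown coefficients of the Hamiltonian (\ref{Ham}), and two
numbers $\kappa<\mu$ are specified.

\begin{itemize}
\item[(I)] The distribution and the metric are both unknown, so $q=(\vp_{ia},g^{ij})$. We put
$\kappa=n$ and $\mu=r(n-r)$, and assume $\mu>n$.
\item[(II)] The functions $\vp_{ia}(x)$ are given, and $q=(g^{ij})$. We put $\kappa=r$ and
$\mu=\binom{r+1}2$.
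\end{itemize}

Let $w=(q,b)$. It ranges over an open subset of $\R^N$, where $N\ge\mu$. A point $(x,w)$
determines two functions of $p\in P$, namely $H$ by (\ref{Ham}) and $F=\Psi(b,\cdot)$. A
tangent vector $\delta w$ determines their variations $\delta H$ and $\delta F$, and
$\delta H$ is a quadratic form in $p$.

Note that
 \begin{equation}\label{inj}
\delta H=0,\ \ \delta F=0\quad\Longrightarrow\quad\delta w=0.
 \end{equation}
Indeed, $\delta b_j=\delta F(p^j)$ by (\ref{norm}). The coefficients of $p_ip_j$ in $\delta H$
with $i,j\le r$ determine $\delta g^{ij}$. When these vanish, the coefficient of $p_ip_a$ is
$\sum_jg^{ij}\delta\vp_{ja}$, and $(g^{ij})$ is invertible.

For a function $w(x)$ the condition $\{H,F\}=0$ becomes the quasi-linear system
 \begin{equation}\label{sys}
\sum_{i=1}^nL_i(x,w)\,\p_{x_i}w=R(x,w),\qquad
L_i\,\delta w=H_{p_i}\,\delta F-F_{p_i}\,\delta H.
 \end{equation}
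It consists of one scalar equation for each $p\in P$. The term $R$ comes from the given
functions $\vp_{ia}(x)$. In setting (I) it vanishes, and the $L_i$ do not depend on $x$.

We call $(x,w)$ {\em regular} if $F_p$ and $H_p$ are linearly independent for some $p\in P$.
The regular points form an open set.

\subsection{\sl The symbol.}

For a covector $\xi$ put $L_\xi=\sum\xi_iL_i$. It is a linear map from $\R^N$ to the space of
functions on $P$.

\begin{prop}\label{symbol}
At every regular point there is a covector $\xi\ne0$ such that $\dim\ker L_\xi\le\kappa$.
\end{prop}

\begin{proof}
Let $F_p$ and $H_p$ be independent at $p=p^0$. In the hyperplane of covectors $\xi$ with
$\xi(H_p(p^0))=0$, the condition $\xi(F_p(p^0))=0$ defines a proper subspace. So does the
condition $\xi|_{\Pi_x}=0$, because $r\ge2$. Choose $\xi$ in the hyperplane and outside both
subspaces, and put
 $$
v(p)=\xi(H_p),\qquad f(p)=\xi(F_p).
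 $$
Then $v$ is a non-zero linear form, $v(p^0)=0$ and $f(p^0)\ne0$.

Let $\delta w\in\ker L_\xi$, that is,
 $$
v\,\delta F=f\,\delta H\quad\text{on }P.
 $$
The quadratic form $\delta H$ vanishes on a neighborhood of $p^0$ in the hyperplane $\{v=0\}$.
Therefore
 \begin{equation}\label{kernel}
\delta H=v\,\ell,\qquad\delta F=f\,\ell
 \end{equation}
for a unique linear form $\ell(p)$. By (\ref{inj}) the linear map $\delta w\mapsto\ell$ is
injective. Hence $\dim\ker L_\xi\le n$.

In setting (II) both $\delta H$ and $v$ are invariant under the translations of $p$ by
elements of $\operatorname{Ann}\Pi_x$. Then $\ell$ vanishes on $\operatorname{Ann}\Pi_x$, so it
lies in a space of dimension $r$.
\end{proof}

\begin{rk}
If $\ell(p)=\langle p,Z\rangle$, then (\ref{kernel}) is, up to sign, the symbol of the
variation of $(H,F)$ under an infinitesimal diffeomorphism $Z$. This is the reason why the
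bound does not depend on $F$. The number $N$ of unknowns grows with the complexity of the
formula, but it will enter only a lower order term of the count.
\end{rk}

\subsection{\sl Cauchy data.}

Let
 $$
c_k=\binom{n+k}k,\qquad c_k'=\binom{n-1+k}k=\frac n{n+k}\,c_k
 $$
be the numbers of coefficients in the $k$-jet of a function of $n$ and of $n-1$ variables
respectively. Put
 $$
D_k=\kappa\,c_k+(N-\kappa)\,c'_k .
 $$

\begin{prop}\label{cauchy}
Every regular point has a neighborhood $O$ with the following property. For each $k$ there is
a smooth map $\theta_k$ from an open subset of $\R^{n+D_k}$ to the space of $k$-jets of maps
$x\mapsto w$, whose image contains $j^kw(x)$ whenever $w$ is a local solution of
{\rm(\ref{sys})} and $(x,w(x))\in O$.
\end{prop}

\begin{proof}
Take $\xi$ from Proposition~\ref{symbol}. Introduce new independent variables $y_1,\dots,y_n$,
linear in $x$, with $dy_1=\xi$. We leave $p$ and $w$ unchanged. In (\ref{sys}) the coefficient
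of $\p_{y_1}w$ is then $L_\xi$, and its rank at the given point is at least $N-\kappa$.

Hence we can select $N-\kappa$ of the scalar equations, and a group $w''$ of $N-\kappa$
components of $w$, for which the corresponding minor of $L_\xi$ does not vanish on a
neighborhood $O$. Let $w'$ be the other $\kappa$ components. On $O$ the selected equations
take the form
 \begin{equation}\label{CK}
\p_{y_1}w''=G\bigl(y,w,\p_{y_1}w',\p_{y_2}w,\dots,\p_{y_n}w\bigr).
 \end{equation}

Consider a derivative $\p_y^\alpha w''$ with $|\alpha|\le k$ and $\alpha_1\ge1$.
Differentiating (\ref{CK}), we express it through derivatives of $w$ of order at most $k$ in
which $w''$ is differentiated at most $\alpha_1-1$ times in $y_1$. By induction on $\alpha_1$,
the $k$-jet of a solution is a smooth function of
\begin{itemize}
\item the base point ($n$ numbers),
\item the $k$-jet of $w'$ ($\kappa\,c_k$ numbers),
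\item the derivatives $\p^\alpha_yw''$ with $\alpha_1=0$ and $|\alpha|\le k$
($(N-\kappa)\,c'_k$ numbers).
\end{itemize}
This function is $\theta_k$.
\end{proof}

\section{Generic distributions and generic metrics}\label{S3}

\subsection{\sl Avoiding a thin set of jets.}

Let $E\to M$ be the bundle of $r$-planes in setting (I), and the bundle of metrics on $\Pi$ in
setting (II). Its fibres have dimension $\mu$, and the $\vp_{ia}$, respectively the $g^{ij}$,
are fibre coordinates. The following form of Thom's transversality theorem is standard. We
include the short proof.

\begin{lem}\label{thom}
Let $\theta:Z\to J^kE$ be a smooth map with values in the jets of one such coordinate system,
and let $\dim Z<\mu\,c_k$. Then the $k$-jets of a generic section of $E$ do not meet
$\theta(Z)$.
\end{lem}

\begin{proof}
It suffices to show that for compact $Z_0\subset Z$ the sections whose jets avoid
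$\theta(Z_0)$ form an open dense set. Openness is clear.

Given a section $\sigma$, let $C$ be the compact set of points $x$ with
$j^k\sigma(x)\in\theta(Z_0)$. Near $C$ the section is a function with values in $\R^\mu$.
Choose a cut-off function $\chi$ that is supported there and equals $1$ on a neighborhood $V$
of $C$. Consider the sections $\sigma+\chi\tau$, where $\tau$ is a small $\R^\mu$-valued
polynomial of degree at most $k$. By compactness their jets avoid $\theta(Z_0)$ outside $V$.

If $\theta(z)$ lies over a point $x\in V$, there is exactly one polynomial $\tau=\tau(z)$ with
$j^k(\sigma+\tau)(x)=\theta(z)$, and it depends smoothly on $z$. The space of polynomials has
dimension $\mu\,c_k>\dim Z$, so the polynomials $\tau(z)$ form a set of measure zero. Any
small $\tau$ outside this set gives the required perturbation.
\end{proof}

\subsection{\sl Proof of Theorems \ref{th1}(a) and \ref{th3}.}

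We use setting (I) for Theorem~\ref{th1}(a) and setting (II) for Theorem~\ref{th3}.

For each chart of the atlas and each normalized family from Lemma~\ref{lem2}, cover the set of
regular points by countably many neighborhoods $O$ from Proposition~\ref{cauchy}. Since
$D_k/c_k\to\kappa<\mu$ as $k\to\infty$, for each $O$ we can choose $k$ with
 $$
n+D_k<\mu\,c_k .
 $$
Compose $\theta_k$ with the projection to $J^kE$. This projection forgets $b$, and in setting
(I) it also forgets the metric. We obtain countably many maps to which Lemma~\ref{thom}
applies. In setting (I) they depend only on the atlas and on $\F$, and in setting (II) also on
$\Pi$. So there is a residual set of sections of $E$ whose jets avoid the images of all these
maps. In setting (I) we intersect it with the residual set of completely non-holonomic
distributions.

Take a section from this set, and in setting (I) take any metric on it over any open set.
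Suppose that there is a non-trivial explicit integral $F$. In some chart where $\Pi$ has the
form (\ref{graph}), we have $dF\we dH\ne0$ on an open set $U\times P_0$. By Lemma~\ref{lem2},
$F=\Psi(b(x),p)$ on a smaller set $U'\times P$. Thus $w(x)=(q(x),b(x))$ is a smooth solution of
(\ref{sys}) on $U'$.

By Lemma~\ref{lem3} the point $(x,w(x))$ is regular for some $x\in U'$, so it lies in one of
the neighborhoods $O$. By Proposition~\ref{cauchy} the $k$-jet of our section at $x$ belongs
to the image of the corresponding map. This is a contradiction. \qed

\begin{cor}\label{cor1}
Suppose that all polynomial integrals of $(\Pi,g)$ over a connected open set $U$ are trivial,
as in Theorems~{\rm\ref{th1}(a)} and~{\rm\ref{th3}}. Let $F$ be any smooth integral defined
near the zero section over $U$. Then the Taylor series of $F$ in $p$ is a series in $H$ with
constant coefficients. In particular, $F$ is a function of $H$ near the zero section if it is
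analytic in momenta.
\end{cor}

\begin{proof}
Since $H$ is homogeneous in $p$, each homogeneous term $F_d$ of the Taylor series is an
integral, and so $dF_d\we dH=0$. On the set $\{H>0\}$, which is connected because $r\ge2$,
homogeneity gives $F_d=cH^{d/2}$ with a constant $c$. For odd $d$ the substitution
$p\mapsto-p$ shows that $c=0$.
\end{proof}

\begin{rk}
By \cite[Theorem 1.1]{JMZ}, a metric that has the same unparametrized geodesics as a
non-conformal one admits a non-trivial quadratic integral. It is shown in \cite{JMZ} that this
never happens on a generic distribution, with two exceptions: corank one in even dimension,
and $(r,n)=(4,6)$. Theorem~\ref{th1}(a) removes the second exception.
\end{rk}

\section{Polynomial integrals}\label{S4}

\subsection{\sl Proof of Theorem \ref{th2}.}

We work in setting (I), with $P=\R^n$. For $b$ we now take the coefficients of a homogeneous
polynomial of degree $d$, so that $N$ is the number given in the theorem. The implication
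(\ref{inj}) still holds, and it is the only property of the parameters $b$ used in
\S\ref{S2}. Comparing coefficients of monomials in $p$, we can regard $L_\xi$ as a finite
matrix. Its entries are polynomials in $\xi$ and $w$ with rational coefficients.

At a regular point $w$, Proposition~\ref{symbol} gives a non-zero minor of $L_\xi$ of size
$N-n$ for some $\xi$, and hence for some $\xi\in\Q^n$. As $\xi$ runs over $\Q^n$, these minors
generate an ideal in $\Q[w]$. By the Hilbert basis theorem finitely many of them,
$\Delta_1,\dots,\Delta_t$, generate it. So at every regular point some $\Delta_j$ is non-zero.

Repeat the proof of Proposition~\ref{cauchy} on the set $\{\Delta_j\ne0\}$, with a rational
linear change of the variables $x$. The system does not contain $x$ explicitly. So the
$\mu\,c_k$ coefficients of the $k$-jet of $\vp$ are expressed as rational functions over $\Q$
of $D_k$ variables, whose denominators are powers of $\Delta_j$. For $k=nN$ we have
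 $$
\frac{D_k}{c_k}=n+\frac{n(N-n)}{n+nN}<n+1\le\mu .
 $$
These rational functions are therefore algebraically dependent over $\Q$. Let $Q_{d,j}$ be a
non-zero relation between them with integer coefficients, and put $Q_d=\prod_jQ_{d,j}$.

Then $Q_d(j^k\vp(x))=0$ whenever $w$ solves (\ref{sys}) and $w(x)$ is regular. If
$dF\we dH\ne0$ at a covector over $x$, then by Lemma~\ref{lem3} the point $x$ is a limit of
points where $w$ is regular. The claim follows by continuity. \qed

\subsection{\sl A concrete distribution.}

\begin{examp}\label{exLW}
Let $r(n-r)>n$. Define $\Pi$ by (\ref{graph}), where the Taylor coefficients of the functions
$\vp_{ia}$ at the origin, listed in any order, are
 $$
e^{-\sqrt2},\ e^{-\sqrt3},\ e^{-\sqrt5},\ e^{-\sqrt7},\ e^{-\sqrt{11}},\ \dots
 $$
The series converge for $\max|x_i|<1$. Square roots of distinct primes are linearly
independent over $\Q$. By the Lindemann--Weierstrass theorem, the coefficients are
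algebraically independent. Hence no non-zero integer polynomial vanishes on a jet of $\vp$ at
the origin.

Complete non-holonomicity at a point is guaranteed by the non-vanishing of one such
polynomial, a determinant of commutators. So $\Pi$ is completely non-holonomic on a ball
around the origin. For each $d$, the analytic function $Q_d(j^k\vp(x))$ is non-zero at the
origin, so it does not vanish identically on any open subset of this ball. By
Theorem~\ref{th2} and Corollary~\ref{cor1}, no smooth metric on $\Pi$ over any open subset of
the ball has a non-trivial integral analytic in momenta near the zero section.
\end{examp}

\section{The exceptional ranks}\label{S5}

Here we prove Theorem~\ref{th1}(b). Since
 $$
r(n-r)-n=(r-1)(n-r-1)-1,
 $$
for $2\le r<n$ the inequality $r(n-r)\le n$ holds exactly when $r=n-1$ or $(r,n)=(2,4)$. In
these cases a generic distribution is contact, even contact or Engel on an open dense set.
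There the Darboux and Engel theorems provide local normal forms \cite{Mo}.

\subsection{\sl Corank one.}

The distribution is the kernel of $dz-\sum_{i=1}^mx_i\,dy_i$, where $n=2m+1$ or $n=2m+2$. In
the second case there is one more coordinate $t$. Put
 $$
E_i=p_{x_i}^2+(p_{y_i}+x_ip_z)^2,\qquad 2H=E_1+\dots+E_m+p_t^2,
 $$
where the last term is omitted for odd $n$. The $n$ functions $E_i$, $p_{y_i}$, $p_z$ and (for
even $n$) $p_t$ commute with each other and with $H$. They are independent almost everywhere.

\subsection{\sl The Engel case.}

The distribution is spanned by $\p_{x_1}$ and
$\p_{x_2}+x_1\p_{x_3}+\frac12x_1^2\p_{x_4}$. For
 $$
2H=p_1^2+\bigl(p_2+x_1p_3+\tfrac12x_1^2p_4\bigr)^2
 $$
the functions $H,p_2,p_3,p_4$ form a complete commuting set. \qed

\section{Concluding remark: distributions with symmetry}\label{S6}

Let $M=M'\times T^m$, with $\dim M'=n'=n-m$, and consider $T^m$-invariant structures. We write
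$p=(p',p'')$, where the $m$ components of $p''$ are the Noether integrals. If $n'=1$, then $H$
and $p''$ already make every invariant metric integrable. The suspensions of \cite{Kr} are
locally of this kind. With one more degree of freedom the obstruction returns.

\begin{theorem}\label{th4}
Let $r(n-r)>n$ and $n'\ge2$. For a generic invariant distribution of rank $r$ and every
invariant metric on it, every invariant explicit integral is functionally dependent on $H$
and $p''$.
\end{theorem}

\begin{proof}
Let $\pi:TM\to TM'$ be the projection. A generic invariant distribution is completely
non-holonomic and satisfies $\dim\pi\Pi\ge2$ on an open dense set, and we work over this set.
We use setting (I), with unknowns depending only on $x'\in M'$. Call a point regular if
$\dim\pi\Pi\ge2$ and the vectors $\pi F_p$, $\pi H_p$ are independent for some $p\in P$. Three
changes are needed in the proof of Theorem~\ref{th1}(a).

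First, we replace Lemma~\ref{lem3}. Suppose that $\pi F_p$ is proportional to $\pi H_p\ne0$ on
an open set. Then locally $F=f(x',H,p'')$, and $\{H,F\}=0$ says that $f(\cdot,e,p'')$ is
annihilated by $\pi H_p$ when $H=e$. For fixed $x'$ and $p''$, the function $H$ is a
non-negative polynomial of degree two in $p'$. Hence on its level $H=e$ the gradient $\pi H_p$
fills an open piece of an ellipsoid in $\pi\Pi$ centered at the origin, and this piece spans
$\pi\Pi$. As before, $f$ does not depend on $x'$. So an integral independent of $H$ and $p''$
gives regular points.

Second, in Proposition~\ref{symbol} we choose $\xi$ among the covectors on $M'$. This is
possible by the new definition of regularity, and the bound $\kappa=n$ is unchanged.

Third, Proposition~\ref{cauchy} and Lemma~\ref{thom} are applied to jets in $n'$ variables. We
still have $c_k'/c_k\to0$ and $\kappa=n<r(n-r)=\mu$, so the argument of \S\ref{S3} applies.
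\end{proof}

\end{document}
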